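\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\JJ}{\mathcal J}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\sK}{\mathsf K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\re}{Re}
\title{Janossy Densities in the Presence of Infinitely Many Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Borodin and Soshnikov computed the Janossy densities of a finite determinantal ensemble in a set $I$ by orthogonalizing on the complement of $I$. We extend their formula to sets that contain infinitely many particles: conditional Janossy densities are obtained by orthogonalizing only those functions that vanish at the given particles. This holds for every self-adjoint kernel with $1-K_I$ invertible, which answers a question of Georgii and Yoo. It also holds, with no spectral gap, for every self-adjoint translation invariant kernel on $\RR^d$ that is not a projection. All processes of the latter kind are therefore insertion and deletion tolerant.
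\end{abstract}

\section{Introduction}

Let $X$ be a locally compact Polish space with a Radon measure $\mu$, and let $\omega\subset X$ be a determinantal point process with kernel $K$ and law $\PP$. Its correlation functions are $K[\alpha]$, where for a finite set $\alpha$ and any kernel we use the notation
$$
K[\alpha]=\det\bigl(K(x,y)\bigr)_{x,y\in\alpha},\qquad
\int_{\alpha\subset B}F(\alpha)\,d\alpha=\sum_{k\ge0}\frac1{k!}\int_{B^k}F(\{x_1,\dots,x_k\})\,d\mu^{\otimes k}.
$$
For a Borel set $I$ put $\omega_I=\omega\cap I$ and $K_I=\chi_IK\chi_I$. If $K_I$ is of trace class and $1-K_I$ is invertible, the law of $\omega_I$ has the \emph{Janossy density}
\begin{equation}\label{jan}
\JJ_I(\alpha)=\int_{\beta\subset I}(-1)^{|\beta|}K[\alpha\cup\beta]\,d\beta=\det(1-K_I)\,L_I[\alpha],\qquad L_I=K_I(1-K_I)^{-1},
\end{equation}
see \cite{DVJ}, \cite{S1}. Borodin and Soshnikov \cite{BS} treated finite rank projections $K(x,y)=\sum_{j\le n}\xi_j(x)\eta_j(y)$. They proved that $L_I(x,y)=\sum_{j\le n}\widetilde\xi_j(x)\widetilde\eta_j(y)$, where $\widetilde\xi_j,\widetilde\eta_j$ come from $\xi_j,\eta_j$ by biorthonormalization on $X\setminus I$.

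When $I$ contains infinitely many particles, $\omega_I$ has no density. Its place is taken by the \emph{conditional Janossy densities}. For $B\subset I$, let $\JJ_B(\alpha\,|\,Y)$ be the density of $\omega_B$ given that $\omega_{I\setminus B}=Y$. The choice $B=I$, $Y=\emptyset$ gives back (\ref{jan}). We shall compute $\JJ_B(\alpha\,|\,Y)$ for infinite $Y$.

Except in Theorem 2, the operator $K$ is locally of trace class and $0\le K\le1$. Let $\HH=\Ran K^{1/2}$, with norm $\|f\|=\|K^{-1/2}f\|_{L^2}$, be its reproducing kernel space. We fix a Borel family of vectors $k_x\in\HH$ and choose all pointwise values so that
$$
f(x)=\langle f,k_x\rangle,\qquad K(x,y)=\langle k_y,k_x\rangle .
$$
Put $\HH(Y)=\{f\in\HH: f|_Y=0\}$ and introduce the nonnegative form
$$
q_I(f,g)=\langle f,g\rangle-\int_If\bar g\,d\mu,\qquad q_I(f)=q_I(f,f).
$$
If $K$ is a projection, then $\HH=\Ran K$ and $q_I$ is the inner product of $L^2(X\setminus I)$, as in \cite{BS}. By an orthonormal basis of a possibly incomplete space we mean an orthonormal system with dense span. Our main theorem reads as follows.

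\begin{theorem}
Assume one of the following:
\begin{itemize}
\item[(a)] $1-K_I$ is invertible;
\item[(b)] $I=X=\RR^d$ with Lebesgue measure, $K$ commutes with translations, and $K$ is not a projection.
\end{itemize}
Let $B\subset I$ satisfy $\tr K_B<\infty$. For almost every $Y=\omega_{I\setminus B}$ the form $q_I$ is positive definite on $\HH(Y)$. If $\{\widetilde\xi_j\}$ is a $q_I$-orthonormal basis of $\HH(Y)$, then the kernel
\begin{equation}\label{L}
L_I^Y(x,y)=\sum_j\widetilde\xi_j(x)\overline{\widetilde\xi_j(y)}
\end{equation}
is of trace class on $B$, and
\begin{equation}\label{main}
\JJ_B(\alpha\,|\,Y)=\frac{L_I^Y[\alpha]}{\det(1+\chi_BL_I^Y\chi_B)} .
\end{equation}
In case (b) this density is positive for almost every $\alpha\subset B$.
\end{theorem}

In case (b) no smoothness or decay of the kernel is required, and $1$ may be an eigenvalue of $K$ of infinite multiplicity, so that $K(1-K)^{-1}$ does not exist. The exclusion of projections is necessary, since for them $q_X\equiv0$.

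The next statement is the biorthogonal version of case (a).

\begin{theorem}
Let the correlation kernel be a bounded, possibly oblique, projection $\sK$ that differs by a finite rank operator from a locally trace class orthogonal projection $\Pi$. Put $H_1=\Ran\sK$ and $H_2=\Ran\sK^*$. Let $1-\sK_I$ be invertible, and let $B\subset I$ satisfy $\tr\Pi_B<\infty$. For almost every $Y$, the subspaces $H_1(Y)$, $H_2(Y)$ of functions vanishing on $Y$ have Riesz bases with
$$
\int_{X\setminus I}\widetilde\xi_j\,\overline{\widetilde\eta_m}\,d\mu=\delta_{jm}
$$
if and only if $\JJ_B(\emptyset\,|\,Y)>0$. In that case (\ref{main}) holds with $L_I^Y(x,y)=\sum_j\widetilde\xi_j(x)\overline{\widetilde\eta_j(y)}$. For $Y=\emptyset$ this sum, restricted to $I$, is the kernel of $\sK_I(1-\sK_I)^{-1}$.
\end{theorem}

The theorem of \cite{BS} is the case $\Pi=0$, $B=I$.

Let us compare these results with earlier work. The formula of \cite{BS} was carried over to pfaffian ensembles and to coupled matrices in \cite{S2}, \cite{S3}. For kernels of infinite rank, conditioning on a \emph{finite} configuration is well understood \cite{ST1}, \cite{B1}, \cite{CG}. For infinite $Y$, Bufetov, Qiu and Shamov \cite{BQS} proved that the conditional process is determinantal, with a kernel given as the limit of a martingale. Bufetov found the conditional laws explicitly for a class of integrable projections on the line \cite{B2} and for the Bergman kernel \cite{B3}.

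Georgii and Yoo \cite{GY} assumed $\|K\|<1$ and asked whether the conditional intensity is a limit of ratios of minors of $K(1-K)^{-1}$. They proved one inequality, and equality under a continuity assumption that they checked for finite range interactions without percolation. On discrete spaces equality was proved, under further hypotheses, by Shirai and Takahashi \cite{ST2} and by Yoo \cite{Y}. Both proofs use the duality between particles and holes, which is not available in the continuum. Theorem 1(a) gives an affirmative answer in general, see Corollary 1.

By Theorem 1(b), the conditional law in a bounded set is equivalent to the Poisson law. So the process is insertion and deletion tolerant in the sense of \cite{HS}. The closest result known to us is that of Ghosh and Krishnapur \cite{GK}, who showed that a process whose kernel is not a projection is not number rigid. The sine process is number rigid \cite{G}, so this conclusion does not extend to all projections either.

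Theorems 1(a) and 2 are proved in Section 2. Theorem 1(b) needs a different method and occupies Section 3. Section 4 gives two applications, and Section 5 shows that (\ref{main}) can fail when neither (a) nor (b) holds.

\section{Compressions of quadratic forms}

We write $Z(Y)=\HH(Y)^\perp$ for the closed span of the $k_y$, $y\in Y$. The orthogonal projection onto $V$ is $P_V$, and $u\otimes u=\langle\,\cdot\,,u\rangle u$. Let $\Lambda_n\uparrow X$ be relatively compact sets. Define $G_W$ on $\HH$ by $\langle G_Wf,g\rangle=\int_Wf\bar g\,d\mu$. It has the same norm and trace as $K_W$.

Suppose that $\|K_W\|<1$, so that $q_W^{1/2}$ is an equivalent norm on $\HH$. For $u\in\HH$ let $R_W^Yu$ be the unique element of $\HH(Y)$ with
\begin{equation}\label{R}
q_W(R_W^Yu,g)=\langle u,g\rangle\qquad\text{for all } g\in\HH(Y).
\end{equation}
Then $0\le R_W^Y\le(1-\|K_W\|)^{-1}$ and
\begin{equation}\label{var}
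L_W^Y(x,y)=\langle R_W^Yk_y,k_x\rangle,\qquad
\langle R_W^Yu,u\rangle=\sup_{f\in\HH(Y)}\bigl(2\re\langle u,f\rangle-q_W(f)\bigr).
\end{equation}
In particular $R_W^\emptyset=(1-G_W)^{-1}$, and the Neumann series shows that $L_W^\emptyset$ coincides on $W$ with the kernel of $K_W(1-K_W)^{-1}$.

The space $\HH(Y\cup y)$ is the $q_W$-orthogonal complement of $R_W^Yk_y$ in $\HH(Y)$. Therefore
\begin{equation}\label{schur}
R_W^{Y\cup y}=R_W^Y-\frac{R_W^Yk_y\otimes R_W^Yk_y}{L_W^Y(y,y)},
\end{equation}
where the last term is omitted if $L_W^Y(y,y)=0$. Taking Schur complements one point at a time, we get
\begin{equation}\label{chain}
L_W^Y[\alpha\cup\beta]=L_W^Y[\alpha]\;L_W^{Y\cup\alpha}[\beta].
\end{equation}
For (\ref{chain}) it is enough that $q_W$ be definite on $\HH(Y)$ and that the evaluations at $\alpha\cup\beta$ be $q_W$-continuous on $\HH(Y)$. Indeed, one can pass to the completion, since the null space of a continuous functional is dense in the null space of its extension.

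The following lemma is in the spirit of Aronszajn's limit theorems \cite{A}. Here, however, the forms and the subspaces move the kernel in opposite directions.

\begin{lemma}
Let $\|K_I\|<1$, $W_n\uparrow I$ and $Y_n\uparrow Y$. Then $R_{W_n}^{Y_n}\to R_I^Y$ weakly.
\end{lemma}

\begin{proof}
The sequence $f_n=R_{W_n}^{Y_n}u$ is bounded, and each of its weak limit points $f$ lies in $\HH(Y)$. If $g\in\HH(Y)\subset\HH(Y_n)$, then $\langle f_n,(1-G_{W_n})g\rangle=\langle u,g\rangle$. Since $G_{W_n}\uparrow G_I$ strongly, $q_I(f,g)=\langle u,g\rangle$. Thus $f=R_I^Yu$.
\end{proof}

\begin{proof}[Proof of Theorem 1(a)]
Put $W_n=B\cup(I\cap\Lambda_n)$ and $Y_n=Y\cap\Lambda_n$. By (\ref{jan}) and (\ref{chain}),
$$
\JJ_{W_n}(Y_n\cup\alpha)=\JJ_{W_n}(Y_n)\,L_{W_n}^{Y_n}[\alpha].
$$
Hence the density of $\omega_B$ given $\omega_{W_n\setminus B}=Y_n$ is proportional to $L_{W_n}^{Y_n}[\alpha]$. By Lemma 1 this converges pointwise to $L_I^Y[\alpha]$. By Hadamard's inequality it is dominated by the integrable function $\prod_{x\in\alpha}K(x,x)/(1-\|K_I\|)$. So the conditional densities converge in $L^1(d\alpha)$ to the right side of (\ref{main}), whose denominator is the Fredholm series $\int_{\alpha\subset B}L_I^Y[\alpha]\,d\alpha$. By the martingale convergence theorem, the limit is almost surely the conditional density given $Y$.
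\end{proof}

Next we record the effect of a finite rank perturbation.

\begin{lemma}
Let $\tr K_W<\infty$ and $\|K_W\|<1$. Let $A$ be an operator on $\HH$ with $A-1$ of finite rank, and suppose that $K^A(x,y)=\langle Ak_y,k_x\rangle$ is the correlation kernel of a process with law $\PP^A$. On the $\sigma$-algebra generated by $\omega_W$,
$$
\frac{d\PP^A}{d\PP}=\det\bigl(A+(1-A)R_W^{\omega_W}\bigr).
$$
\end{lemma}

\begin{proof}
Let $\JJ_W^A(\alpha)$ be the series in (\ref{jan}) for $K^A$. Since $|K^A[\alpha]|\le\prod_{x\in\alpha}\|A\|K(x,x)$, it converges for every $A$ and is entire along the line $1+z(A-1)$, $z\in\CC$. So it suffices to prove $\JJ_W^A(\alpha)=\JJ_W(\alpha)\det(A+(1-A)R_W^\alpha)$ for $A$ close to $1$. We may assume that the $k_x$, $x\in\alpha$, are linearly independent, since otherwise both sides vanish. Put $\Gamma=A^{-1}-G_W$. By (\ref{jan}) and Jacobi's identity for complementary minors,
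\begin{align*}
\JJ_W^A(\alpha)&=\det A\cdot\det\Gamma\cdot\det\bigl(\langle\Gamma^{-1}k_y,k_x\rangle\bigr)_{x,y\in\alpha}\\
&=\det A\cdot K[\alpha]\cdot\det\bigl(P_{\HH(\alpha)}\Gamma|_{\HH(\alpha)}\bigr).
\end{align*}
The inverse of the compression of $1-G_W$ to $\HH(\alpha)$ is $R_W^\alpha$. Dividing by the same expression for $A=1$, we obtain $\det A\cdot\det(1+(A^{-1}-1)R_W^\alpha)$, as required.
\end{proof}

If $A=1-u\otimes u$ with $\|u\|=1$, then $0\le K^A\le K$, so $\PP^A$ exists. In this case
\begin{equation}\label{dens}
\frac{d\PP^A}{d\PP}=\langle R_W^{\omega_W}u,u\rangle,\qquad\text{and hence}\qquad \EE R_W^{\omega_W}=1 .
\end{equation}

\begin{proof}[Proof of Theorem 2]
We first construct a self-adjoint reference kernel. Let
$$
\HH=\Ran\Pi+\Ran(\sK-\Pi)+\Ran(\sK^*-\Pi),
$$
and let $\Pi'$ be the orthogonal projection of $L^2$ onto $\HH$. Since $\Pi'-\sK$ has finite rank, $1-\Pi'_I$ is Fredholm, and so is $1-\Pi'\chi_I\Pi'$. Let $N$ be the finite rank orthogonal projection onto the null space of the latter operator. Equip $\HH$ with $\langle f,g\rangle=\int(f+Nf)\bar g\,d\mu$. Its reproducing kernel is $K=\Pi'-N/2$, and $\|K_I\|<1$. We have $\sK=K^A$ with $A=\sK(1+N)|_\HH$. Here $A-1$ has finite rank, $\Ran A=H_1$, and
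\begin{equation}\label{pair}
\int_X(Aw)\bar g\,d\mu=\langle w,g\rangle,\qquad w\in\HH,\ g\in H_2 .
\end{equation}

In the rest of this proof $R_I^Y$ and $L_I^Y$ refer to $K$. Put $C_Y=A+(1-A)R_I^Y$. The densities in Lemma 2 for $W=I\cap\Lambda_n$ are uniformly bounded. By Lemma 1 they converge to $\det C_{\omega_I}$, because $1-A$ has finite rank. So $\det C_{\omega_I}$ is the density of the law of $\omega_I$ under $\PP^A$ with respect to its law under $\PP$. By Theorem 1(a), for $\PP^A$-almost every $Y$,
\begin{equation}\label{prop}
\JJ_B(\alpha\,|\,Y)=\mathrm{const}(Y)\cdot\det C_{Y\cup\alpha}\cdot L_I^Y[\alpha],\qquad 0<\mathrm{const}(Y)<\infty .
\end{equation}
In particular, $\JJ_B(\emptyset\,|\,Y)>0$ exactly when $C_Y$ is invertible.

Write $R=R_I^Y$ and $C=C_Y$. If $Ch=Au$, then $f=Rh$ satisfies $f=A(u-h+f)$. By (\ref{pair}) and (\ref{R}),
\begin{equation}\label{repr}
f\in H_1(Y),\qquad\int_{X\setminus I}f\bar g\,d\mu=\langle u,g\rangle\quad\text{for all }g\in H_2(Y).
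\end{equation}

Suppose that $Ch=0$ for some $h\ne0$. If $Rh=0$, then $Ah=0$ and $h\perp\HH(Y)$. This gives $C_{Y\cup\alpha}h=0$ for all $\alpha$, contrary to (\ref{prop}). So $Rh\neq0$, and (\ref{repr}) with $u=0$ shows that biorthonormal bases do not exist.

Now let $C$ be invertible and put $R'=RC^{-1}A$. By (\ref{repr}), the operator $H_1(Y)\to H_2(Y)$ defined by the pairing $\int_{X\setminus I}$ is onto. Replacing $\sK$ by $\sK^*$ replaces $A$ by $A^*$ and conjugates $\det C$, so the adjoint operator is onto as well. Hence biorthonormal Riesz bases exist. For any such bases, (\ref{repr}) gives $R'k_y=\sum_j\overline{\widetilde\eta_j(y)}\,\widetilde\xi_j$.

Let $\kappa:\CC^\alpha\to\HH$ have columns $k_x$, and put $\ell=\kappa^*R\kappa$. If $\ell$ is invertible, then $R_I^{Y\cup\alpha}=R-R\kappa\ell^{-1}\kappa^*R$, whence
$$
\det C_{Y\cup\alpha}\cdot\det\ell=\det C\cdot\det\bigl(\ell-\kappa^*RC^{-1}(1-A)R\kappa\bigr)=\det C\cdot\det(\kappa^*R'\kappa).
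$$
If $\ell$ is singular, the first and last expressions both vanish. Together with (\ref{prop}) this proves the formula. Finally, for $Y=\emptyset$ we have $C=(1-AG_I)(1-G_I)^{-1}$ and $R'=(1-AG_I)^{-1}A$, which is the last assertion.
\end{proof}

\section{Dimension per unit volume}

In this section we prove Theorem 1(b). We have
$$
K(x,y)=\int e^{2\pi i(x-y)\cdot t}\varphi(t)\,dt,\qquad0\le\varphi\le1,\qquad\rho=\int\varphi<\infty .
$$
Put $S=\{\varphi>0\}$ and $S_1=\{\varphi=1\}$. As $K$ is not a projection, $0<\rho<|S|$. The space $\HH$ consists of the functions with spectrum in $S$ and $\|f\|^2=\int_S|\hat f|^2/\varphi<\infty$. Let $\HH_E$ be the subspace of functions with spectrum in $E\subset S$. If $E$ is bounded, these functions are real analytic.

Let $D$ be the Fourier multiplier $\sqrt{1-\varphi}$ on $\HH$, so that $q(f):=q_X(f)=\|Df\|^2$. Put
$$
\NN=\ker D=\HH_{S_1},\qquad\DD(Y)=\overline{D\HH(Y)},\qquad M(Y)=\DD(Y)^\perp=\{g:Dg\in Z(Y)\}.
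$$

The compactness argument of Lemma 1 is no longer available. We replace it by a count of Murray--von Neumann dimensions. The comparison of the density of a point set with the measure of a spectrum goes back to Landau \cite{La}.

Identify $\HH$ with a subspace of $L^2(\RR^d)$ through $\hat f\mapsto\hat f/\sqrt\varphi$. For $m\in\ZZ^d$, let $\Theta_m$ be the compression to this subspace of multiplication by the indicator of $m+[0,1)^d$. Thus $\Theta_m\ge0$ and $\sum_m\Theta_m=1$. We call an operator, subspace, set or family of vectors \emph{covariant} if it depends measurably on $\omega$ and is translated by $m\in\ZZ^d$ when $\omega$ is. The subspaces below are measurable by the Gram--Schmidt process. For a covariant operator $A\ge0$, closed subspace $V$ and set $Y\subset\omega$, put
$$
\tau(A)=\EE\tr\Theta_0^{1/2}A\Theta_0^{1/2},\qquad\Dim V=\tau(P_V),\qquad\dens Y=\EE\,\#\bigl(Y\cap[0,1)^d\bigr).
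$$
One may replace $\Theta_0$ by any $\Theta_m$. Hence $\tau(A)=0$ implies $A=0$ almost surely, and nested subspaces of equal finite $\Dim$ coincide almost surely. The value of $\tau$ on a Fourier multiplier is its integral over $S$, so $\Dim\HH_E=|E|$.

A family of vectors is \emph{minimal} if none of them lies in the closed span of the others. The next lemma collects standard facts.

\begin{lemma}
Let all objects below be covariant.
\begin{itemize}
\item[(i)] For bounded $A$, $\Dim V=\Dim\overline{AV}+\Dim(V\cap\ker A)$. In particular, $\Dim V\le\Dim V'+\Dim(V\cap V'^\perp)$.
\item[(ii)] For unit vectors $e_x$, $x\in Y$, we have $\tau(\sum_xe_x\otimes e_x)=\dens Y$.
\item[(iii)] The closed span $V$ of vectors $v_x$, $x\in Y$, has $\Dim V\le\dens Y$. Equality holds if the family is almost surely minimal.
\item[(iv)] If $V$ is almost surely finite-dimensional, then $\Dim V=0$.
\end{itemize}
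\end{lemma}

\begin{proof}
(i) In terms of Hilbert--Schmidt norms, covariance gives
$$
\tau(U^*U)=\sum_m\EE\|\Theta_m^{1/2}U\Theta_0^{1/2}\|_2^2=\sum_m\EE\|\Theta_0^{1/2}U\Theta_{-m}^{1/2}\|_2^2=\tau(UU^*).
$$
Apply this to the partial isometry $U$ in the polar decomposition of $AP_V$. For the second statement take $A=P_{V'}$.

(ii) Split the sum according to the unit cube containing $x$ and translate that cube to the origin. The result is $\EE\sum_{x\in Y\cap[0,1)^d}\sum_m\langle\Theta_me_x,e_x\rangle=\dens Y$.

(iii) From now on let $\Lambda_n=[-n,n)^d$. Let $P_{m,r}$ project onto the span of the $v_x$ with $x\in m+\Lambda_r$. Then
$$
(2n)^d\,\EE\tr\Theta_0P_{0,r}=\sum_{m\in\ZZ^d\cap\Lambda_n}\EE\tr\Theta_mP_{m,r}\le\EE\tr P_{0,n+r}\le(2n+2r)^d\dens Y .
$$
Let $n\to\infty$ and then $r\to\infty$ to get the inequality. For a minimal family, let $e_x$ be the normalized component of $v_x$ orthogonal to all $v_y$ with $y$ lexicographically smaller than $x$. The $e_x$ are orthonormal, so (ii) gives the reverse inequality.

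(iv) Let $P=P_V$ when $V$ has dimension at most $r$, and $P=0$ otherwise. Then $\sum_{m\in\ZZ^d}\tau(P)=\EE\tr P\le r$, so $\tau(P)=0$. Let $r\to\infty$.
\end{proof}

Let $Y\subset\omega$ be covariant. The operator $D$ maps $M(Y)$ into $Z(Y)\cap\NN^\perp$ and has null space $\NN$, with $\Dim\NN=|S_1|<\infty$. Also, the closure of $P_\NN Z(Y)$ is $\NN\ominus(\NN\cap\HH(Y))$. Using Lemma 3(i) twice and then Lemma 3(iii), we get
\begin{equation}\label{count}
\begin{aligned}
\Dim M(Y)&\le\Dim\NN+\Dim Z(Y)-\Dim\overline{P_\NN Z(Y)}\\
&\le\dens Y+\Dim\bigl(\NN\cap\HH(Y)\bigr).
\end{aligned}
\end{equation}

We have $\|K_{\Lambda_n}\|<1$. Indeed, an eigenfunction with eigenvalue $1$ would have a real analytic Fourier transform vanishing outside $S_1$. Write $q_n=q_{\Lambda_n}$ and $R_n^Y=R_{\Lambda_n}^{Y\cap\Lambda_n}$, and put
$$
Q_n^Y(u)=\langle R_n^Yu,u\rangle,\qquad Q^Y(u)=\sup_{f\in\HH(Y)}\bigl(2\re\langle u,f\rangle-q(f)\bigr)\in[0,\infty].
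$$
Since $q_n\downarrow q$, formula (\ref{var}) gives
\begin{equation}\label{lsc}
Q^Y(u)\le\liminf_nQ_n^Y(u),\qquad Q_n^Y(Dg)\le\|g\|^2,\qquad Q^Y(Dg)=\|P_{\DD(Y)}g\|^2 .
\end{equation}
By (\ref{dens}), $Q_n^\omega(u)$ is a nonnegative martingale with mean $\|u\|^2$. It is a variant of the martingale of conditional kernels in \cite{L}, \cite{BQS}.

\begin{lemma}
We have $\Dim M(\omega)=\rho$. Almost surely, $q$ is positive definite on $\HH(\omega)$ and $Q_n^\omega(Dg)\to Q^\omega(Dg)$ for all $g\in\HH$.
\end{lemma}

\begin{proof}
Almost surely, $Q^\omega(u)\le\lim Q_n^\omega(u)<\infty$ for all $u$ in a countable dense set. A function $f\in\HH(\omega)$ with $q(f)=0$ is orthogonal to all these $u$, so $f=0$. Thus $\NN\cap\HH(\omega)=0$, and (\ref{count}) gives $\Dim M(\omega)\le\rho$.

The positive contractions $DR_n^\omega D$ converge weakly almost surely. Call the limit $1-\Omega$. By (\ref{lsc}), $0\le\Omega\le P_{M(\omega)}$. By bounded convergence, $\EE\Omega=1-D^2$, which is the multiplier $\varphi$. So for every $m$,
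$$
\rho=\EE\tr\Theta_m^{1/2}\Omega\,\Theta_m^{1/2}\le\EE\tr\Theta_m^{1/2}P_{M(\omega)}\Theta_m^{1/2}=\Dim M(\omega)\le\rho .
$$
Hence $\Dim M(\omega)=\rho$ and $\Omega=P_{M(\omega)}$ almost surely.
\end{proof}

Let $\PP^x$ be the reduced Palm measures, so that
\begin{equation}\label{camp}
\EE\sum_{x\in\omega}F(x,\omega\setminus x)=\rho\int\!\!\int F(x,\eta)\,\PP^x(d\eta)\,dx .
\end{equation}
We shall use three known results. First, $\PP$ is ergodic under translations \cite{S1}. Second, $\PP^x=\PP^A$ with $A=1-\rho^{-1}k_x\otimes k_x$ \cite{ST1}. Third, samples $\eta$ of $\PP^x$ and $\omega$ of $\PP$ can be coupled so that $\eta\subset\omega$, see \cite{Go} and \cite[Theorem 1]{MO}.

By (\ref{dens}) and the martingale form of the Lebesgue decomposition \cite[Section 4.3]{D},
\begin{equation}\label{leb}
\PP^x=\rho^{-1}\lim_nQ_n^\omega(k_x)\cdot\PP+\mathbf 1\bigl\{\limsup_nQ_n^\omega(k_x)=\infty\bigr\}\cdot\PP^x .
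\end{equation}
We first identify the density in the first term, and then show that the second term vanishes. Put $c(x,Y)=Q^Y(k_x)$. This is the squared $q$-norm of the evaluation at $x$ on $\HH(Y)$. When it is finite and $q$ is definite on $\HH(Y)$, it equals $L_X^Y(x,x)$.

\begin{lemma}
Any almost sure property of $\omega$ holds for $\omega\cup x$, for almost every pair $(x,\omega)$. Moreover, for almost every $(x,\omega)$,
$$
k_x\notin Z(\omega),\qquad\DD(\omega\cup x)\ne\DD(\omega),\qquad0<c(x,\omega)=\lim_nQ_n^\omega(k_x)<\infty .
$$
\end{lemma}

\begin{proof}
Choose a bounded $E\subset S$ with $|E|>\rho$. By Lemma 3,
$$
\Dim(\HH_E\cap\HH(\omega))\ge|E|-\rho>0.
$$
By ergodicity, $\HH(\omega)$ almost surely contains a nonzero real analytic function. Therefore $k_x\notin Z(\omega)$ and $c(x,\omega)>0$ for almost every $(x,\omega)$. By (\ref{lsc}) and (\ref{leb}), $\PP\ll\PP^x$ for almost every $x$. Together with (\ref{camp}) this proves the first assertion.

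Fix $(x,\omega)$ such that Lemma 4 holds for both $\omega$ and $\omega\cup x$, and
$$
0<c:=c(x,\omega)\le c_\infty:=\lim_nQ_n^\omega(k_x)<\infty.
$$
There is $v\in\DD(\omega)$ with $\|v\|^2=c$ and $f(x)=\langle Df,v\rangle$ for all $f\in\HH(\omega)$. It is orthogonal to $\DD(\omega\cup x)$, so $\DD(\omega\cup x)\ne\DD(\omega)$.

Put $b_n=\langle R_n^\omega Dv,k_x\rangle$. By Lemma 4, $Q_n^\omega(Dv)\to c$ and $Q_n^{\omega\cup x}(Dv)\to0$. So (\ref{schur}) gives $|b_n|^2\to c\,c_\infty$. Let $b$ be a limit point of $b_n$. Applying (\ref{lsc}) to $u=Dv+ak_x$, we find
$$
c\,|1+a|^2\le c+2\re(\bar ab)+|a|^2c_\infty\qquad\text{for all }a\in\CC .
$$
The terms of first order in $a$ must agree, so $b=c$. Hence $c_\infty=c$.
\end{proof}

By Lemma 5, adding a typical point changes $\DD(\omega)$. We also need to know that removing \emph{any} point changes it.

\begin{lemma}
Almost surely, the family $\{k_x\}_{x\in\omega}$ is minimal and $\DD(\omega\setminus x)\ne\DD(\omega)$ for every $x\in\omega$.
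\end{lemma}

\begin{proof}
By Lemma 5 and the coupling, $k_x\notin Z(\eta)$ for almost every $x$ and $\PP^x$-almost every $\eta$. Minimality follows from (\ref{camp}).

For $x\in\omega$ let $f_x\in Z(\omega)$ be the function with $f_x(y)=\delta_{xy}$ on $\omega$, and put $w_x=P_{M(\omega)}Df_x$. Then $\DD(\omega\setminus x)=\DD(\omega)\oplus\CC w_x$. Let
$$
C=C(\omega)=\{x\in\omega:w_x=0\},
$$
and suppose that $\gamma=\dens C>0$. We reach a contradiction in four steps.

\emph{Step 1. Almost surely $\DD(\omega\setminus C)=\DD(\omega)$.} By Lemma 3(iii), the space $Z(\omega)\ominus Z(\omega\setminus C)$ has $\Dim$ equal to $\gamma$. It contains the minimal family $\{f_x\}_{x\in C}$, and so equals its closed span. Thus $\HH(\omega\setminus C)$ is the closed span of $\HH(\omega)$ and these $f_x$. But $Df_x\in\DD(\omega)$ for $x\in C$.

\emph{Step 2. Almost surely, for each $y\in\omega\setminus C$ only finitely many $x\in\omega$ satisfy $\DD(\omega\setminus x)=\DD(\omega\setminus y)$.} Apply Lemma 3(ii) to $e_x=w_x/\|w_x\|$, $x\in\omega\setminus C$. Almost surely $\sum_x\langle\Theta_me_x,e_x\rangle<\infty$ for all $m$. So no line contains $e_x$ for infinitely many $x$.

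\emph{Step 3. There is a bounded $E\subset S_1$ such that $U=\HH_E\cap\HH(\omega\setminus C)$ has $\Dim U>0$.} By Step 1, Lemma 4 and (\ref{count}),
$$
\rho=\Dim M(\omega\setminus C)\le\rho-\gamma+\Dim\bigl(\NN\cap\HH(\omega\setminus C)\bigr).
$$
Choose $E$ with $|S_1\setminus E|<\gamma$ and use Lemma 3(i) with $V'=\HH_{S_1\setminus E}$.

\emph{Step 4. Almost surely $U$ is finite-dimensional.} Fix a typical $\omega$. By Lemma 5, for almost every $y$ the configuration $\omega'=\omega\cup y$ satisfies Steps 1 and 2, and $\DD(\omega')$ has codimension one in $\DD(\omega)$. By Step 2 for $\omega'$, the set
$$
F_y=\{x\in\omega:\DD(\omega'\setminus x)=\DD(\omega)\}
$$
is finite. For $x\in C$ we have
$$
\DD(\omega')\subset\DD(\omega'\setminus x)\subset\DD(\omega\setminus x)=\DD(\omega),
$$
so either $x\in C(\omega')$ or $x\in F_y$. Put $Y=(\omega\setminus C)\cup F_y$. Then $\omega'\setminus C(\omega')\subset Y\cup y\subset\omega'$, and Step 1 for $\omega'$ yields
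$$
\DD(Y\cup y)=\DD(\omega')\subsetneq\DD(\omega)\subset\DD(Y).
$$
Let $u\in U$ vanish on $F_y$. Then $u\in\HH(Y)$ and $Du=0$. If $u(y)\ne0$, we would have $\HH(Y)=\HH(Y\cup y)+\CC u$ and hence $\DD(Y)=\DD(Y\cup y)$. Therefore $u(y)=0$.

The set $\omega$ has countably many finite subsets, so one of them, $F$, equals $F_y$ for a non-null set of $y$. Any $u\in U$ that vanishes on $F$ vanishes on that set. Being real analytic, it is zero. Thus $U$ has dimension at most $\#F$.

Steps 3 and 4 contradict Lemma 3(iv). Hence $\gamma=0$, and $C=\emptyset$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem 1(b)]
By (\ref{camp}), for almost every $x$ and $\PP^x$-almost every $\eta$, the configuration $\eta\cup x$ satisfies Lemmas 4 and 6. Suppose that for such a pair $c_n=Q_n^\eta(k_x)\to\infty$ along a subsequence. The function $h_n=R_n^\eta k_x/c_n$ vanishes on $\eta\cap\Lambda_n$, and
$$
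h_n(x)=1,\qquad\|Dh_n\|^2\le q_n(h_n)=1/c_n .
$$
For $f\in\HH(\eta)$ put $f_n=f-f(x)h_n$. It vanishes on $(\eta\cup x)\cap\Lambda_n$, and along the subsequence $Df_n\to Df$ and $q_n(f_n)\to q(f)$. Using $f_n$ in (\ref{var}), we get for every $g$
$$
Q^{\eta\cup x}(Dg)=\lim_nQ_n^{\eta\cup x}(Dg)\ge2\re\langle g,Df\rangle-q(f).
$$
The supremum over $f$ gives $P_{\DD(\eta\cup x)}\ge P_{\DD(\eta)}$, contrary to Lemma 6.

So the second term in (\ref{leb}) vanishes. By Lemma 5, $\rho\,\PP^x=c(x,\cdot)\,\PP$ for almost every $x$. Insert this into (\ref{camp}) and iterate. For $\alpha=\{x_1,\dots,x_k\}$ the resulting weight is $\prod_ic(x_i,\omega\cup\{x_1,\dots,x_{i-1}\})$. By Lemma 5 it is almost everywhere positive and finite, and by (\ref{chain}) it equals $L_X^\omega[\alpha]$. Thus, for $F\ge0$ and with the sum taken over finite subsets,
\begin{equation}\label{gnz}
\EE\sum_{\alpha\subset\omega}F(\alpha,\omega\setminus\alpha)=\EE\int F(\alpha,\omega)\,L_X^\omega[\alpha]\,d\alpha .
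\end{equation}
Take $F(\alpha,\omega)=g(\alpha)h(\omega)\mathbf 1\{\alpha\subset B,\ \omega_B=\emptyset\}$. Then
$$
\EE\,g(\omega_B)h(\omega\setminus B)=\EE\Bigl(\mathbf 1\{\omega_B=\emptyset\}\,h(\omega)\int_{\alpha\subset B}g(\alpha)L_X^\omega[\alpha]\,d\alpha\Bigr).
$$
The choice $g=1$ shows that the law of $Y=\omega\setminus B$ is absolutely continuous with respect to $\PP$. So, almost surely, $q$ is definite on $\HH(Y)$ and $L_X^Y[\alpha]>0$ for almost every $\alpha$. The same choice shows that $\int_{\alpha\subset B}L_X^Y[\alpha]\,d\alpha<\infty$ almost surely; in particular $L_X^Y$ is of trace class on $B$. The identity for general $g$ is (\ref{main}).
\end{proof}

\section{Conditional intensities and thinning}

The weight multiplying $F$ on the right side of an identity of the form (\ref{gnz}) is called the compound Papangelou intensity and is denoted by $\hat c(\alpha,\omega)$. The first case of the next corollary is the identity asked for in \cite[Section 3]{GY}. In the second case the operator $J$ may be unbounded.

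\begin{corollary}
Suppose that $\|K\|<1$, or that $K$ is as in Section 3 with $\int\varphi/(1-\varphi)<\infty$. Put $J=K(1-K)^{-1}$. Then, almost everywhere,
$$
\hat c(\alpha,\omega)=\lim_{n\to\infty}\frac{J[\alpha\cup\omega_{\Lambda_n}]}{J[\omega_{\Lambda_n}]} .
$$
\end{corollary}

\begin{proof}
In both cases $\hat c(\alpha,\omega)=L_X^\omega[\alpha]$. In the second case this is (\ref{gnz}). In the first, let $F$ vanish unless $\alpha\subset B$, with $B$ relatively compact. Condition on $Y=\omega\setminus B$, and use (\ref{main}) together with $L_X^Y[\alpha\cup\beta]=L_X^Y[\beta]\,L_X^{Y\cup\beta}[\alpha]$. This gives (\ref{gnz}) again.

The operator $D=(1-G_X)^{1/2}$ is injective, $k_x=Dv_x$ for some $v_x\in\HH$, and $J(x,y)=\langle v_y,v_x\rangle$. Almost surely $K[\omega_{\Lambda_n}]>0$, so the denominators are positive. Let $V$ be the closed span of the $v_y$, $y\in\omega$. The ratio converges to the Gram determinant of the projections of $v_x$, $x\in\alpha$, onto $V^\perp$. Since $f(x)=\langle Df,v_x\rangle$, the minor $L_X^\omega[\alpha]$ is the Gram determinant of their projections onto $\overline{D\HH(\omega)}$.

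If $D$ is invertible, the two subspaces coincide. In the second case $V\subset M(\omega)$, and the family $\{v_y\}_{y\in\omega}$ is minimal by Lemma 6. Lemmas 3 and 4 give $\Dim V=\rho=\Dim M(\omega)$, so the subspaces coincide almost surely.
\end{proof}

For thinned projection processes, such as the thinned sine, Airy and Bessel processes, the form $q_X$ is a multiple of the $L^2$ inner product and the answer is especially simple.

\begin{corollary}
Let $\Pi$ be a locally trace class orthogonal projection onto $H$, and let $\Pi^Y$ be the orthogonal projection onto $H(Y)$. Keep each particle of the process with kernel $\Pi$ independently with probability $p\in(0,1)$, and let $\omega$ be the resulting configuration. Then (\ref{main}) holds for $I=X$ with
$$
L_X^Y=\frac p{1-p}\,\Pi^Y,\qquad\text{and moreover}\qquad\EE\,\Pi^\omega=(1-p)\,\Pi .
$$
\end{corollary}

\begin{proof}
The kernel of $\omega$ is $p\Pi$. So $\HH=H$, $\|f\|^2=p^{-1}\int|f|^2d\mu$ and $q_X(f)=(1-p)\|f\|^2$. This gives the first formula, and also $R_X^Y=(1-p)^{-1}\Pi^Y$ on $H$. By (\ref{dens}), Lemma 1 and bounded convergence, $\EE R_X^\omega=1$.
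\end{proof}

Letting $p\to1$, we recover the theorem of \cite{BQS} that the unthinned configuration is almost surely a uniqueness set for $H$.

\section{Concluding remarks}

For (\ref{main}) to hold, it is not enough that its right side make sense. Let $\Pi$ be the Bergman kernel of the unit disc $X$, and keep a particle at $x$ with probability $\theta(x)=1-(1-|x|^2)^2/2$. The thinned process has kernel $K=\sqrt\theta\,\Pi\sqrt\theta$. Its space $\HH$ consists of the functions $\sqrt\theta f$ with $f$ in the Bergman space, and $q_X(\sqrt\theta f)=\int(1-\theta)|f|^2$. This is a weighted Bergman norm, so all the kernels $L_X^Y$ are locally bounded.

Since $\int(1-\theta(x))\Pi(x,x)\,dx<\infty$, with positive probability no particle is removed. In that event $\HH(\omega)=0$ by the uniqueness theorem just mentioned. Multiplication by polynomials then shows that $\HH(\omega\setminus B)=0$ for every compact $B$. Formula (\ref{main}) would force every such $B$ to be empty, which is absurd. So without a spectral gap some other hypothesis, such as translation invariance, is needed.

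For kernels that are not self-adjoint we have treated only finite rank perturbations of orthogonal projections. We do not know whether Theorem 2 holds for every bounded projection that is a correlation kernel.

\end{document}
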